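# Almost universal ternary quadratic polynomials of arbitrary conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive definite, integer-valued ternary quadratic polynomials that represent all sufficiently large integers, with no restriction on shape or conductor. We also determine the exceptional set up to finitely many elements. If there is no local obstruction, the number of exceptions up to $x$ is bounded, of order $\sqrt x/\log x$, or of order $\sqrt{x/\log x}$. As an application we classify the almost universal weighted sums of three $m$-gonal numbers for every $m$.

## 1. Introduction

A polynomial $f:\mathbb Z^3\to\mathbb Z$ is *almost universal* if it represents all large integers. It is *locally universal* if $f(\mathbb Z_p^3)=\mathbb Z_p$ for every prime $p$; otherwise it misses a whole residue class. Put $P_m(x)=((m-2)x^2-(m-4)x)/2$.

### Previous results

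- Kane and Sun [KS] classified the almost universal sums $ax^2+by^2+cP_3(z)$, and most sums with two or three triangular terms. Chan–Oh [CO] and Chan–Haensch [CH] settled the remaining cases.
- The most general classifications I know are Haensch's. They cover conductor 2 [H2], and odd prime power conductor under a hypothesis that reduces the problem to a lattice [H1].
- Wu [W] treated $ax^2+by^2+cP_{p^k+2}(z)$ for odd primes $p\nmid c$. Wu–Wang [WW] treated pentagonal sums whose weights have sum prime to 6.
- Haensch–Kane [HK] and Banerjee–Kane–Kim [BKK] settled $P_m(x)+P_m(y)+P_m(z)$. For weighted or mixed polygonal sums, Man–Mehta [MM] and Wu–Pan [WP] gave sufficient conditions.
- Kane–Kim [KK] decomposed the theta series of an arbitrary ternary lattice coset. This controls large integers outside finitely many square classes. Almost universality is decided inside those classes.

### Notation

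Let $f=Q+\ell$ be integer-valued on $L=\mathbb Z^3$, with $Q$ a positive definite quadratic form on $V=\mathbb Q^3$ and $\ell$ linear. Write
$$B(x,y)=Q(x+y)-Q(x)-Q(y)=x^{T}Ay,\qquad D=\det A,\qquad \ell=B(v,\cdot),\qquad \kappa=Q(v).$$
The matrix $A$ is integral. The *conductor* $M$ is the order of $v$ in $V/L$. It divides $2D$, since $2\ell$ is integer-valued. Every prime dividing the denominator $\operatorname{den}\kappa$ divides $M$, since $\kappa=-f(-v)$.

For $u$ prime to $M$ put $X^u=uv+L$, and let $X=X^1$. The *twist* $Q+u\ell$ represents $n$ exactly when $X^u$ represents $n+u^2\kappa$. We have $X^u_p=uX_p$ for $p\mid M$, and $X^u_p=L_p$ for $p\nmid M$. So the twists are integer-valued, and they are locally universal if $f$ is.

For a set $Y$ of vectors and $N\ne0$, put
$$Y(N)=\{x\in Y:Q(x)=N\},\qquad E_N=\mathbb Q(\sqrt{-2DN}),\qquad \chi_p=(\,\cdot\,,-2DN)_p .$$
For $x,y\in V_p(N)$, choose $\gamma\in SO(V_p)$ with $\gamma x=y$ and define
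$$\epsilon_p(x,y)=\chi_p(\theta(\gamma)),$$
where $\theta$ is the spinor norm. Call $N$ *rigid at $p$* for a coset $Y$ if $\epsilon_p(x,y)=1$ for all $x,y\in Y_p(N)$. Theorem 2 makes this condition explicit.

A pair $(u,N)$ is *admissible* if $u\in(\mathbb Z/M)^\times$ and $0<N\in u^2\kappa+\mathbb Z$. It is *rigid* if, in addition, $N$ is rigid for $X^u$ at every prime. Put
$$t=\frac1{\operatorname{den}\kappa}\prod_{\substack{p\nmid M\\ \operatorname{ord}_p(2D)\text{ odd}}}p,\qquad \Pi=\{p:\ p\mid M,\ p\nmid\operatorname{den}\kappa\}.$$
A *test* is a rigid pair $(u,ts)$, where $s$ is a positive integer with all prime factors in $\Pi$. For such numbers, rigidity is automatic at $p\nmid 2D$. The test is *passed* if $X^u$ represents $ts$.

### New results

**Theorem 1.** *A locally universal $f$ is almost universal if and only if every test is passed. If $\Pi=\emptyset$, the only number tested is $t$. In general it suffices to take $s\le s_0$, where $s_0$ is computable from $f$.*

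*In particular, almost universality is decidable, and for $u$ prime to $M$ the polynomial $Q+\ell$ is almost universal if and only if $Q+u\ell$ is.*

For $ax^2+by^2+cP_3(z)$ we have $M=2$, and the single candidate test is the equation in condition (3) of [KS, Theorem 1.6]. In general the twists cannot be omitted (§7).

The next theorem settles all the local questions. Let $F:\mathbb Z_p^3\to\mathbb Z_p$ be a polynomial $Q(x+v)-\kappa$ with $Q$ nondegenerate and $\kappa$ arbitrary. For $n\in\mathbb Z_p$ with $N=n+\kappa\neq0$, call $n$ rigid for $F$ if $N$ is rigid for $v+L_p$. The words split, inert and ramified refer to $\mathbb Q_p(\sqrt{-2DN})$.

**Theorem 2.** *$F$ is onto $\mathbb Z_p$ if and only if, after an affine change of variables over $\mathbb Z_p$, it has one of the following types. The rigid $n$ are as stated.*

- **(S)** *$p$ is odd and $\nabla F$ has no zero modulo $p$. Every $n$ is rigid.*
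- **(H)** *$F=xy+g(z)$. Here $n$ is rigid if and only if $p$ splits, or $p$ is inert and $g(z)\equiv n \pmod p$ has no solution in $\mathbb Z_p$.*
- **(U)** *$F=h(x,y)+g(z)$, where $h$ is the norm form of the integers of the unramified quadratic extension, $g\in\mathbb Z_p[z]$, and $g(\mathbb Z_p)$ is $\mathbb Z_p$ or a coset of $p\mathbb Z_p$. Here $n$ is rigid if and only if $p$ is not ramified.*
- **(O)** *$p=2$ and $A$ has an odd diagonal entry. Here $n$ is rigid if and only if the plane $e^\perp$ represents $N$ over $\mathbb Q_2$ for every $e\in\{0,1,2,3\}^3$ with $2Q(e)$ odd.*
- **(R)** *$p=2$, $A\equiv0\pmod 2$, and for $i=0,1$ the set $\{F\equiv i \bmod 2\}$ is a coset of index 2 on which $F_i=(F-i)/2$ is onto $\mathbb Z_2$. Here $2n'+i$ is rigid for $F$ if and only if $n'$ is rigid for $F_i$. This recursion ends after at most $\operatorname{ord}_2D$ steps.*

For locally universal $f$, define the *sign* of a rigid pair by
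$$\sigma(u,N)=\prod_p\epsilon_p(x_0,y_p),\qquad x_0\in V(N),\quad y_p\in X^u_p(N).$$
Let $\mathcal F$ be the set of rigid pairs $(u,N)$ of sign $+1$ such that $X^u$ does not represent $N$.

**Theorem 3.** *Let $f$ be locally universal. Then $\mathcal F$ is finite and computable. Up to a finite set, the numbers $N=n+\kappa$ with $n>0$ not represented by $f$ are exactly:*

1. *the $N$ for which $(1,N)$ is rigid of sign $-1$;*
2. *the numbers $q^2N_1$, where $(u,N_1)\in\mathcal F$ and $q\nmid2D$ is a prime inert in $E_{N_1}$ with $uq\equiv1\pmod M$.*

*The number of exceptions $n\le x$ is $\asymp\sqrt{x/\log x}$ if some test has sign $-1$. It is $\asymp\sqrt x/\log x$ if all tests have sign $+1$ but one fails. Otherwise it is bounded.*

For polygonal numbers, put
$$(M,W)=\begin{cases}(2m-4,\ 8m-16)& m\text{ odd},\\ (m-2,\ 2m-4)& m\equiv2\pmod 4,\\ (m/2-1,\ m/2-1)&4\mid m.\end{cases}$$

**Theorem 4.** *Let $m\geq3$ and let $a,b,c$ be positive integers. Put $f=aP_m(x)+bP_m(y)+cP_m(z)$ and $\Phi=ax^2+by^2+cz^2$. Then $f$ is locally universal if and only if $\gcd(a,b,c)=1$ and $\Phi(\mathbb Z_p^3)=\mathbb Z_p$ for all $p\nmid M$.*

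*Assume this, and let $T_0$ be the product of the primes $p\nmid M$ with $\operatorname{ord}_p(abc)$ odd. Then $f$ fails to be almost universal if and only if there are $u$ prime to $M$ and $T=T_0T_1$, with $T_1\geq1$ composed of primes dividing $M$, such that:*

1. *$T\equiv(a+b+c)u^2\pmod W$;*
2. *every prime factor of $T_0$ splits in $\mathbb Q(\sqrt{-abcT})$;*
3. *the condition in the table holds;*
4. *$\Phi(x,y,z)=T$ has no integer solution with $x\equiv y\equiv z\equiv u\pmod M$.*

| $m$ | Condition |
|---|---|
| $0 \bmod 4$ | 2 splits in $\mathbb Q(\sqrt{-abcT})$ |
| $2\bmod 8$ | none |
| $6\bmod 8$ | two of $a,b,c$ are even, or $\operatorname{ord}_2(abcT)$ is even |
| odd | the condition for $6 \bmod 8$, and $(aT,bT)_2=(bT,cT)_2=(aT,cT)_2=1$ |

The finite set left undetermined in Theorem 3 depends on Siegel's ineffective bound for $L(1,\chi)$. The criterion in Theorem 1 is nevertheless effective.

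The invariant $\epsilon_p$ and the averaging in Lemma 9 come from Kneser's theory of spinor exceptions [Kn]; see [CX] for the Brauer–Manin interpretation. For lattices, the second family in Theorem 3 is due to Schulze-Pillot [SP]. Lemma 5(b) replaces the tables of spinor norms used in the earlier classifications.

## 2. The local sign

The stabilizer of $x\in V_p(N)$ is $SO(x^\perp)$. The plane $x^\perp$ is similar to the norm form of $E_N\otimes\mathbb Q_p$, so the spinor norms of the stabilizer form the kernel of $\chi_p$. Thus $\epsilon_p$ is well defined, and
$$\epsilon_p(x,y)\epsilon_p(y,z)=\epsilon_p(x,z).$$
It is unchanged if $Q$ is rescaled, or if both vectors are multiplied by the same scalar. Rational rotations have positive spinor norm, so Hilbert reciprocity gives
$$\prod_p\epsilon_p(x,y)=1\qquad(x,y\in V(N)).\tag{1}$$
Let $\tau_w(x)=x-\frac{B(x,w)}{Q(w)}w$ be the reflection in $w$.

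**Lemma 5.** *Let $x,y\in V_p(N)$.*

*(a) If $Q(w)\ne0$, then $\epsilon_p(x,\tau_wx)=1$ if and only if $w^\perp$ represents $N$. For fixed $N$, this depends only on the square class of $Q(w)$.*

*(b) If $e\in V_p$ and*
$$\Lambda=B(x,e)B(y,e)+Q(e)Q(x-y)\neq0,$$
*then $\epsilon_p(x,y)=\chi_p(\Lambda)$.*

*Proof.* (a) For any anisotropic $w_0\perp x$, the rotation $\tau_w\tau_{w_0}$ gives
$$\epsilon_p(x,\tau_wx)=\chi_p(Q(w)Q(w_0)).\tag{2}$$
This is 1 exactly when $x^\perp$ represents $Q(w)$. By Witt's theorem, that holds exactly when $w^\perp$ represents $N$.

(b) We may assume $x\ne y$ and $\chi_p\ne1$, so that $x^\perp$ is anisotropic. Put $w=y-x$. Then $B(x,w)=-Q(w)$, so $Q(w)\ne0$ and $y=\tau_wx$. The vector $w_0=B(x,e)w+Q(w)e$ is orthogonal to $x$, and expanding gives $Q(w_0)=Q(w)\Lambda$. Apply (2). ∎

## 3. Proof of Theorem 2

### Surjectivity

Let $p$ be odd, and diagonalize: $F=c+\sum(a_ix_i^2+b_ix_i)$. Type (S) means that $p\mid a_i$ and $p\nmid b_i$ for some $i$. Then $F$ is onto by Hensel's lemma. Otherwise, after completing squares, $F$ is congruent modulo $p$ to a constant plus the unimodular part of $Q$. If $F$ is onto, that part has rank at least 2.

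Let $p=2$. In type (O), the restriction of $F$ to one axis is $c+(az^2+bz)/2$ with $a,b$ odd, which is onto. If $A\equiv0\pmod2$, then $F$ is affine modulo 2, so it is onto exactly in case (R). Passing to $F_i$ replaces $D$ by $D/2$, so the recursion ends as stated. In the remaining case, $F$ has integral coefficients and $L_2$ splits off a unimodular plane.

For every $p$, we are therefore left with $xy+g(z)$ and $h(x,y)+g(z)$, where $g=a(z+v_3)^2-\kappa\in\mathbb Z_p[z]$. The first is onto. For the second, the nonzero values of $h$ are the $p$-adic integers of even order.

- If $v_3\notin\mathbb Z_p$, Hensel's lemma shows that $g(\mathbb Z_p)$ is a coset of an ideal. Then $F$ is onto exactly when this ideal contains $p$. This is type (U).
- If $v_3\in\mathbb Z_p$, then $g(\mathbb Z_p)$ is not a coset of an ideal. If $F$ is onto, the form $h+az^2$ represents $p$ and is isotropic, since an anisotropic ternary form misses a square class. So $a$ is a unit. The form then has a nonsingular zero modulo $p$ and splits off a hyperbolic plane. This is type (H).

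### Rigidity

If $p$ splits, then $\chi_p=1$ and $n$ is rigid, in agreement with each stated condition. Assume $p$ does not split.

**(S)** In Lemma 5(b), take $e$ to be the $i$-th basis vector above. Then $\Lambda\equiv b_i^2\pmod p$, so $\Lambda$ is a square.

**(H)** Here $Q=x_1x_2+ax_3^2$ and $N/a$ is not a square. So $x_1x_2\ne0$ on $V_p(N)$. Taking $e=(0,1,0)$ gives
$$\epsilon_p(x,y)=\chi_p(x_1y_1).\tag{3}$$
The first coordinates that occur are all the divisors in $\mathbb Z_p$ of the numbers $n-g(z)$. The character $\chi_p$ is trivial on these exactly when it is unramified and every $n-g(z)$ is a unit.

**(U)** Reflections in vectors of unit norm in the plane $h$ preserve the coset. So all units occur as spinor norms, and $n$ is not rigid if $p$ ramifies.

If $p$ is inert, then $N=a\rho^2$ for some $\rho\in\mathbb Q_p$. Put $x_0=(0,0,\rho)$ and $e=(0,0,1)$. Lemma 5(b) gives
$$\epsilon_p(x_0,y)=\chi_p(2\rho(\rho+y_3))\qquad\text{if }\rho+y_3\neq0 .$$
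If $2v_3\notin\mathbb Z_p$, choose the sign of $\rho$ so that $\rho+v_3\notin\mathbb Z_p$. Then $\operatorname{ord}_p(\rho+y_3)$ is constant on the coset, so $n$ is rigid.

Otherwise $p=2$, $\operatorname{ord}_2v_3=-1$, and $g(\mathbb Z_2)=g(0)+2a\mathbb Z_2$. So $a$ is a unit, $\operatorname{ord}_2\rho=-1$, and one of $\rho\pm y_3$ is a unit. The reflection $y_3\mapsto-y_3$ has sign $+1$ by Lemma 5(a), since $h$ represents $N$ over $\mathbb Q_2$. Hence $\epsilon_2(x_0,y)=1$ for all solutions $y$, and $n$ is rigid.

**(O)** The map $w\mapsto2Q(w)\bmod2$ is a nonzero linear form on $L_2$. Call $w$ odd if its value is 1. Let $e$ be odd and $y\in v+L_2$. Since $B(y,e)+Q(e)\in\mathbb Z_2$, the ratio $B(y,e)/Q(e)$ is a unit. So $\tau_e$ preserves the coset, and Lemma 5(a) shows that the condition is necessary.

Conversely, the square class of $Q(e)$ depends only on $e\bmod4$, so the condition holds for all odd $e$. Let $x,y$ be two solutions. If $x-y$ is odd, then $y=\tau_{x-y}x$, so $\epsilon_2(x,y)=1$. If not, then $x-\tau_ey$ is odd for any odd $e$, and
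$$\epsilon_2(x,y)=\epsilon_2(x,\tau_ey)\,\epsilon_2(\tau_ey,y)=1.$$

**(R)** The equations $F=2n'+i$ and $F_i=n'$ have the same solutions, and rescaling $Q$ does not change $\epsilon_2$. ∎

## 4. Rigid pairs

In §§4–6, $f$ is locally universal.

**Lemma 6.** *Let $p\nmid M$ and $0\neq N\in\mathbb Z_p$, and suppose $p$ does not split.*

*(a) If $p$ ramifies, or if $p=2$ and $A\equiv0\pmod 2$, then some $\gamma\in SO(L_p)$ has $\chi_p(\theta(\gamma))=-1$. So $N$ is not rigid at $p$.*

*(b) Otherwise $Q\cong x_1x_2+ax_3^2$ on $L_p$, and $\epsilon_p(x,y)=(-1)^{\operatorname{ord}_p(x_1y_1)}$. If $N$ is rigid, then $N$ is a unit, and $x_1,x_2$ are units for all $x\in L_p(N)$. If $p$ is odd and $N$ is a unit, then $N$ is rigid.*

*Proof.* Since $v\in L_p$, we have $Q(L_p)=\mathbb Z_p$, and only types (H) and (R) can occur. In type (R), every $w\in L_2$ with $\operatorname{ord}_2Q(w)\le1$ gives a reflection of $L_2$, so all spinor norms occur. In type (H), the reflections in $(1,c,0)$, with $c$ a unit, give all units as spinor norms. This proves (a). Part (b) follows from (3) and Theorem 2(H). ∎

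Let $(w,N)$ be admissible. Write $N=k^2N_0$, where $k\ge1$ is prime to $M$ and $\operatorname{ord}_pN_0\in\{0,1\}$ for all $p\nmid M$. Put $u=wk^{-1}\bmod M$. Then $kX^u_p\subset X^w_p$, with equality if $p\nmid k$. Checking at each prime shows that $(u,N_0)$ is admissible. We call it the *core* of $(w,N)$.

The sign of a rigid pair is well defined. Indeed, $x_0$ exists by Hasse–Minkowski and lies in $X^u_p$ for almost all $p$, and the product is independent of $x_0$ by (1). **A represented rigid pair has sign $+1$**, since we may take every $y_p$ equal to $x_0$.

**Lemma 7.** *A rigid core is a test. The pair $(w,N)$ is rigid if and only if its core is rigid and all prime factors of $k$ split in $E_N$. In that case the two pairs have the same sign.*

*Proof.* Suppose the core is rigid. By Lemma 6, every $p\nmid M$ is unramified, so $\operatorname{ord}_p(2DN_0)$ is even. Admissibility gives $\operatorname{ord}_pN_0=\operatorname{ord}_p\kappa$ for $p\mid\operatorname{den}\kappa$, and $\operatorname{ord}_pN_0\ge0$ for $p\in\Pi$. So $N_0=ts$.

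The other claims follow from the inclusion $kX^u_p(N_0)\subset X^w_p(N)$. It preserves $\epsilon_p$ and is an equality for $p\nmid k$. For $p\mid k$, Lemma 6 shows that $N$ is rigid at $p$ exactly when $p$ splits. ∎

## 5. Large integers

Let $(w,N)$ be admissible and put $Y=X^w$. Write $r(N,Y)=\#Y(N)$. Let $r(N,\operatorname{gen}Y)$ and $r(N,\operatorname{spn}Y)$ be its usual weighted means over the proper genus and the proper spinor genus.

Let $\mu_p=|dx/dQ|$ be the invariant measure on $V_p(N)$, so that $\mu_p(Y_p(N))$ is the local density. Fix $x_0\in V(N)$, and let $\beta_p\in[-1,1]$ be the mean of $\epsilon_p(x_0,\cdot)$ on $Y_p(N)$. By Lemma 6, $\beta_p=1$ for almost all $p$.

**Lemma 8.** *There is a computable $c=c(f)>0$ such that for all $p\mid2D$ we have $\mu_p(Y_p(N))\ge c$, and $|\beta_p|\le1-c$ if $N$ is not rigid at $p$.*

*Proof.* Let $Z\subset V_p\setminus\{0\}$ be compact and open. The gradient of $Q$ does not vanish on $Z$. So we can partition $Z$ into finitely many balls, small enough that on each ball:

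- the nonempty fibres of $Q$ all have the same positive measure, by Hensel's lemma;
- $\epsilon_p=1$ on each fibre, by Lemma 5(b) with $e$ not orthogonal to the centre of the ball, since $\Lambda$ is then close to a nonzero square.

Hence, uniformly in $N$, we have $\mu_p(Z(N))\ll1$, and each sign that occurs on $Z(N)$ occurs on a set of measure $\gg1$. For $p\mid M$, take $Z=Y_p$.

Now let $p\nmid M$. Then
$$\mu_p(L_p(N))=\sum_{i\ge0}p^{-i}\mu_p\big((L_p\setminus pL_p)(p^{-2i}N)\big)\ll1 .$$
Since $V_p$ is isotropic, $Q(L_p\setminus pL_p)$ contains a neighbourhood of 0. So $Z=L_p\setminus p^jL_p$ satisfies $Q(Z)=\mathbb Z_p$ for some $j\ge2$.

It remains to see that every sign occurring on $L_p(N)$ occurs on $Z(N)$. This is clear if $p$ splits or Lemma 6(a) applies. In case (b), replace $x$ by $(p^i,p^{-i}x_1x_2,x_3)$, where $i\in\{0,1\}$ has the parity of $\operatorname{ord}_px_1$. ∎

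Let $\chi$ be the odd quadratic Dirichlet character of $E_N$. Siegel's formula for cosets (see [Sh]) states that
$$r(N,\operatorname{gen}Y)=c_Q\sqrt N\prod_p\mu_p(Y_p(N)),$$
with an explicit $c_Q>0$. For $p\nmid2D$, the factor is $1+\chi(p)/p$ if $p\nmid N$, and at least $1-p^{-2}$ if $p\mid N$. Lemma 8 and Siegel's bound for $L(1,\chi)$ give
$$r(N,\operatorname{gen}Y)\gg_{f,\varepsilon} N^{1/2-\varepsilon}.\tag{4}$$
The constant is computable when $N$ lies in a fixed square class, since $\chi$ is then fixed.

**Lemma 9.** $r(N,\operatorname{spn}Y)=\big(1+\prod_p\beta_p\big)\,r(N,\operatorname{gen}Y)$.

*Proof.* Let $G=SO(V)$ and $G_0=SO(x_0^\perp)$, and let $\mathbb A$ be the finite adeles. For a continuous character $\psi:\mathbb A^\times/\mathbb Q_{>0}\to\{\pm1\}$, put
$$I(\psi)=\int_{G(\mathbb Q)\backslash G(\mathbb A)}r(N,\gamma Y)\,\psi(\theta(\gamma))\,d\gamma,$$
with total mass 1. Then $I(1)=r(N,\operatorname{gen}Y)$.

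Let $K\subset G(\mathbb A)$ be the stabilizer of $Y$. The spinor norm identifies the proper spinor genera with $\mathbb A^\times/\mathbb Q_{>0}\theta(K)$ [KK, §2.1]. Also, $I(\psi)=0$ unless $\psi$ is trivial on $\theta(K)$. By orthogonality, $r(N,\operatorname{spn}Y)=\sum_\psi I(\psi)$.

By Witt's theorem, $V(N)$ is a single $G(\mathbb Q)$-orbit. Unfolding gives
$$I(\psi)=\int_{G_0(\mathbb Q)\backslash G_0(\mathbb A)}\psi(\theta(\delta))\,d\delta\ \int_{G_0(\mathbb A)\backslash G(\mathbb A)}\mathbf 1_{\prod Y_p}(\gamma^{-1}x_0)\,\psi(\theta(\gamma))\,d\gamma .$$
The first factor vanishes unless $\psi$ is trivial on norms from $E_N$. By class field theory this leaves $\psi=1$ and $\psi=\prod\chi_p$, and the first factor is the same for both. The second factor is an integral over $\prod Y_p(N)$ against a product of invariant measures. Hence $I(\prod\chi_p)=I(1)\prod\beta_p$. ∎

**Lemma 10.** *For some $\delta>0$,*
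$$r(N,Y)-r(N,\operatorname{spn}Y)\ll_f N^{1/2-\delta}.$$
*In a fixed square class the bound is $O(N^{1/4+\varepsilon})$, with a computable constant.*

*Proof.* Rescale $Q$ to be integral on $Y$. By [KK, Theorem 1.2], these differences are the coefficients of a cusp form of weight $3/2$ and explicit level that is orthogonal to unary theta series. Decompose this form by nebentypus, and let $a(n)$ be the coefficients of one component.

For squarefree $d$, the $d$-th Shimura lift has coefficients
$$A_d(n)=\sum_{j\mid n}\psi_d(n/j)\,a(dj^2),$$
with $\psi_d$ a Dirichlet character. It is a cusp form of weight 2 whose level is independent of $d$ (Shimura, Niwa, Cipra; see [KK, §2.2]). In this fixed finite-dimensional space, Deligne's bound gives
$$A_d(n)\ll n^{1/2+\varepsilon}\max_{j\le J}|A_d(j)|$$
for a fixed $J$. Möbius inversion yields
$$a(dn^2)\ll n^{1/2+\varepsilon}\max_{j\le J}|a(dj^2)|.$$
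Here $J$, the implied constant and any given coefficient are computable, which proves the second claim.

The coefficients of a weight $3/2$ cusp form at squarefree $d$ are $O(d^{1/2-\delta})$, by the Iwaniec–Duke bound ([D], [DS]; see also [BH]). Apply this to the finitely many cusp forms $\sum_n a(nj^2)e^{2\pi inz}$ with $j\le J$. The first claim follows. ∎

**Proposition 11.** *There is $C=C(f)$ with the following property. Let $(w,N)$ be admissible, with $N=k^2N_0>C$ and core $(u,N_0)$. Then $X^w$ represents $N$ if*

*(i) the core is not rigid, or*

*(ii) the core is a test of sign $\sigma$, and $\chi(k)=\sigma$.*

*For (ii), $C$ can be computed.*

*Proof.* By (4) and Lemmas 9 and 10, it suffices to bound $1+\prod\beta_p$ away from zero.

(i) Suppose $N_0$ is not rigid at $p$. Then neither is $N$. If $p\mid2D$, Lemma 8 gives $|\beta_p|\le1-c$. If $p\nmid2D$, then $p$ ramifies, for otherwise $N_0$ would be a unit and rigid. Lemma 6(a) then gives $\beta_p=0$.

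(ii) Choose $x_0\in V(N_0)$ and $y_p\in X^u_p(N_0)$, and use $kx_0$ as base point. Then $\beta_p=\epsilon_p(x_0,y_p)\beta_p'$, where $\beta'_p$ is the mean of $\epsilon_p(ky_p,\cdot)$ on $X^w_p(N)$. If $p\nmid k$ or $p$ splits, then $\beta'_p=1$.

Otherwise Lemma 6(b) applies, and $(-1)^{\operatorname{ord}_pk}\beta_p'$ is the mean of $(-1)^{\operatorname{ord}_px_1}$ on $L_p(N)$. The measure is $|x_1|_p^{-1}dx_1dx_3$. For fixed $x_3$, it gives equal mass to each of the values
$$\operatorname{ord}_px_1=0,1,\dots,\operatorname{ord}_p(N-ax_3^2).$$
So the mean is nonnegative. Hence $\sigma\chi(k)\prod\beta_p\ge0$, and $1+\prod\beta_p\ge1$.

The tests lie in finitely many square classes, so all constants in (ii) are computable. ∎

## 6. Proofs of Theorems 3 and 1

By Lemma 7 and Proposition 11(ii), every pair in $\mathcal F$ has $N\le C$. So $\mathcal F$ is finite and computable.

**The listed numbers are exceptions.** For the first family, this holds because represented rigid pairs have sign $+1$.

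For the second, suppose $x\in X$ has $Q(x)=q^2N_1$. Then $x/q\in X^u_p$ for every $p\ne q$. Since $X^u$ does not represent $N_1$, the vector $x$ is primitive in $L_q$. Take the coordinates of Lemma 6(b). As $a$ is a unit and $q\mid Q(x)$, one of $x_1,x_2$ is a unit, say $x_1$. Computing the sign with base point $x/q$ gives
$$\sigma(u,N_1)=\epsilon_q(x/q,y_q)=-1,$$
a contradiction.

**Every large exception is listed.** Let $N=k^2N_0>\max(C,C^2/t)$ be an exception. By Proposition 11(i), the core $(u,N_0)$ of $(1,N)$ is a test, of sign $\sigma$ say. In particular, $N_0\geq t$ and the prime factors of $k$ are unramified.

For $j\mid k$, the coset $X^{uj}$ does not represent $j^2N_0$, because $(k/j)X^{uj}\subset X$. So Proposition 11(ii) gives
$$j\mid k\ \text{ and }\ j^2N_0>C\quad\Longrightarrow\quad\chi(j)=-\sigma.\tag{5}$$
In particular $\chi(k)=-\sigma$. If all prime factors of $k$ split, then $\sigma=-1$ and $N$ is in the first family.

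Otherwise let $q\mid k$ be inert. Then $\chi(k/q)=\sigma$, so $N/q^2\le C$ by (5). Hence $q^2N_0>C$. Taking $j=q$ in (5) gives $\sigma=+1$. Taking $j=qp$ shows that every prime $p\mid k/q$ splits. Thus $(uk/q,N/q^2)\in\mathcal F$. Finally, $q\nmid2D$ once $N$ is large. So $N$ is in the second family.

**Counting.** Replacing $u$ by $-u$ preserves rigidity, sign and representability. Since $\chi(-1)=-1$, Dirichlet's theorem gives:

$(*)$ For every $u\in(\mathbb Z/M)^\times$ and $\eta=\pm1$, the primes $q$ with $uq\equiv\pm1\pmod M$ and $\chi(q)=\eta$ have positive density.

So if $\mathcal F\ne\emptyset$, the second family has $\asymp\sqrt x/\log x$ members up to $x$.

By Lemma 7, the first family consists of the numbers $k^2ts$, where $(u,ts)$ is a test of sign $-1$, $uk\equiv\pm1\pmod M$, and $k$ is composed of split primes. By Landau's theorem, there are $\asymp y/\sqrt{\log y}$ integers $k\le y$ composed of split primes not dividing $M$.

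Only finitely many fields occur, and $\sum_s s^{-1/4}$ converges. This gives the upper bound $O(\sqrt{x/\log x})$. For the lower bound, fix a test of sign $-1$. By $(*)$, each $k$ counted by Landau's theorem can be moved into the classes $\pm u^{-1}$ by multiplying by one of finitely many fixed split primes. This gives $\gg\sqrt{x/\log x}$ members.

If every test is passed, Lemma 7 shows that every rigid pair is represented, so both families are empty. If a test fails, then it has sign $-1$ or belongs to $\mathcal F$. This proves Theorem 3 and the criterion in Theorem 1. All twists of $f$ have the same cosets $X^u$ and the same $t$ and $\Pi$, which gives the invariance under twisting.

**The bound $s_0$.** Tests of sign $+1$ with $N>C$ are passed, and this $C$ is computable. Tests of sign $-1$ always fail. So it suffices to show that if a test of sign $-1$ exists, then one exists below a computable bound.

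Let $p\in\Pi$ and $Y=X^u$. Then $0\in Q(Y_p)$ but $0\notin Y_p$. So $V_p$ is isotropic and has a basis $e_1,e_2,e_3$ of isotropic vectors. Partition $Y_p$ into finitely many balls, on each of which some $B(\cdot,e_i)$ is nonzero with constant square class. The images of these balls under $Q$ are compact and open. Hence we can compute $\nu\ge0$ such that each image either contains $p^\nu\mathbb Z_p$ or is disjoint from it. Choose an even $j>0$ with $p^j\equiv1$ modulo the prime-to-$p$ part of $M$.

Let $(u,N)$ be a test with $\operatorname{ord}_pN\ge\nu+2j$, and put $N'=N/p^{2j}$. For primes $q\ne p$ we have $Y_q(N)=p^jY_q(N')$. Every $y'\in Y_p(N')$ lies in the same ball as some $y\in Y_p(N)$, and Lemma 5(b) gives
$$\epsilon_p(y,p^jy')=\chi_p\big(p^jB(y,e_i)B(y',e_i)\big)=1 .$$
So $(u,N')$ is a test of the same sign. Repeating this for each $p\in\Pi$ bounds every exponent in $s$.

Local universality and rigidity are decided by Theorem 2 at the primes dividing $2D$, and each test is a finite search. This completes the proof of Theorem 1. ∎

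## 7. Polygonal numbers

*Proof of Theorem 4.* Here $v=-\frac{m-4}{2(m-2)}(1,1,1)$ has order $M$, and $Q(x)=\Phi(Mx)/W$. The integers $M$ and $W$ have the same prime factors. If $p\mid M$, then $P_m$ maps $\mathbb Z_p$ onto itself by Hensel's lemma. If $p\nmid M$, then $X_p=L_p$. This gives the statement on local universality.

Multiplication by $M$ identifies the twists of $X$ with the cosets $\{\xi\equiv(u,u,u)\bmod M\}$, for $u$ prime to $M$. Put $T=WN$. Then $E_N=\mathbb Q(\sqrt{-abcT})$, and admissibility is condition 1. Given that condition, $N=ts$ is equivalent to $T=T_0T_1$. Failure of the test is condition 4.

It remains to determine rigidity. Odd primes dividing $M$ have type (S) and impose nothing. By Lemma 6, the primes not dividing $M$ impose exactly condition 2, together with the splitting of 2 when $4\mid m$.

Let $m\equiv2\pmod4$, so that $4\mid M$ and $W=2M$. We may assume $a$ is odd. For any $\xi_2,\xi_3\in u+M\mathbb Z_2$, the equation $\Phi(\xi)=T$ has a solution $\xi_1\in u+M\mathbb Z_2$. For two solutions $\xi,\eta$, Lemma 5(b) applied to $\Phi$ and $e=(1,0,0)$ gives
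$$\Lambda=a^2(\xi_1+\eta_1)^2+ab(\xi_2-\eta_2)^2+ac(\xi_3-\eta_3)^2 .$$
Thus
$$\Lambda/4\equiv1+(M/2)^2a(by^2+cz^2)\pmod8,$$
where $y,z\in\mathbb Z_2$ are arbitrary. If $8\mid M$, or if $b$ and $c$ are even, then $\Lambda$ is always a square. Otherwise its square classes are 1 and 5, and rigidity means $\chi_2(5)=1$. This says that $\operatorname{ord}_2(abcT)$ is even.

Let $m$ be odd. The 2-adic coset consists of all vectors with odd coordinates. It is the union of the images of $\{\xi\equiv(1,1,1)\bmod4\}$ under sign changes of the coordinates. So it is rigid exactly when that smaller coset is rigid and the three coordinate reflections have sign $+1$. The first requirement is the one just computed for $4\,\|\,M$. By Lemma 5(a), the second is the condition on Hilbert symbols. ∎

**Example 1.** *$P_m(x)+P_m(y)+3P_m(z)$ is almost universal if and only if $m\equiv2\pmod 3$ and $m\not\equiv2\pmod5$.*

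Man and Mehta [MM] proved sufficiency, and showed that local universality means $m\equiv2\pmod3$. Among $m\equiv2\pmod{15}$, they proved failure only for $m=30r+17$ with $r\not\equiv2\pmod5$.

In Theorem 4, condition 1 forces $T$ to be an odd power of 5, so $5\mid M$. Conversely, if $15\mid M$, take $T=5$. Choose $u\equiv-1$ modulo the 3-part of $W$ and $u\equiv1$ modulo the rest. Then conditions 1–4 hold.

**Example 2: the twists are needed.** Let
$$f=(4x^2+x)+(4y^2+y)+2(4z^2+z),$$
which has the same cosets $X^u$ as $P_{10}(x)+P_{10}(y)+2P_{10}(z)$. Here $M=8$, $\kappa=t=1/4$ and $\Pi=\emptyset$, and every $(u,t)$ is a test. The test $u=1$ is passed, since $f(0)=0$. The tests $u=\pm3$ fail, so $f$ is not almost universal.

These failing tests have sign $-1$. Otherwise $q=5$ would make $6=f(-1,-1,0)$ an exception of the second kind. Hence $f$ misses $(q^2-1)/4$ for every prime $q\equiv3\pmod8$.
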